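\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\PMC}{\textsc{PMC}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Projected Model Counting is Double Exponential\\
in Cohesion rather than in Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we identify the structural cause of the double exponential cost
of \emph{projected model counting} (\PMC), the problem of counting the
assignments to selected variables that extend to a model of a Boolean formula.
We introduce a graph parameter, the \emph{cohesion} $\sigma$, which is at most
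the treewidth $k$ of the incidence graph and can be far smaller. We prove that
dynamic programming solves \PMC{} with $2^{O(k\cdot 8^{\sigma})}\cdot n$
arithmetic operations. So the dependence on treewidth is single exponential
whenever the cohesion is bounded.

We then show that this bound is optimal, up to a polynomial in the exponent, on
\emph{every} graph of bounded degree. Formulas that place constantly many
variables and clauses on each vertex of the graph can encode arbitrary 3-SAT
instances of size $(k+2^\sigma)^{\Omega(1)}$. The resulting classification
assumes only that 3-SAT needs circuits of size $2^{m^{\Omega(1)}}$, and is not
affected by the recently announced refutations of the exponential time
hypothesis. It rests on a new structure theorem: unless the treewidth is
already $2^{\Omega(\sigma)}$, cohesion $\sigma$ forces a rooted complete
bipartite minor of constant congestion with sides of size $\Omega(\sigma)$ and
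$2^{\Omega(\sigma)}$.
\end{abstract}

\section{Introduction}

Model counting is a common back end for probabilistic inference and reliability
estimation. Encodings of such tasks usually contain auxiliary variables whose
values should not be counted. \emph{Projected model counting} (\PMC) accounts
for this. Given a formula $F$ and a set $P$ of projection variables, it asks how
many assignments of $P$ extend to a model of $F$.

Projection has a drastic effect on structural algorithms. Plain model counting
is single exponential in the treewidth $k$~\cite{SS}. For \PMC, Fichte, Hecher,
Morak, Thier, and Woltran~\cite{FHMTW} gave an algorithm that is double
exponential in $k$. They showed that this cannot be avoided in the worst case
under the exponential time hypothesis (ETH); see also~\cite{LM}. Their solver
nevertheless copes with widths far beyond the reach of this bound. It decomposes
a \emph{nested primal graph}, in which two projection variables are adjacent if
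a path of auxiliary variables connects them. They close by asking which
properties of an instance, together with treewidth, allow algorithms that are
substantially faster than double exponential.

Neither of the two known parameters answers this question. The lower bound for
treewidth only says that \emph{some} graphs of treewidth $k$ are hard. The nested
primal graph errs on easy instances: one long path of auxiliary variables with
projection variables attached turns it into a large clique. In addition, recent
manuscripts announce that ETH is false (see~\cite{KPSXZ}), so an answer should
not depend on ETH.

\paragraph{Contributions}
We answer the question by a single parameter. Consider the incidence graph
without the projection variables, and call a vertex a \emph{terminal} if it was
adjacent to one of them. The \emph{cohesion} $\sigma$ is the largest $s$ such
that the terminals can be weighted so that deleting any $s$ vertices cuts off at
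most a $2^{-s}$ fraction of the weight. Our results are the following.
\begin{enumerate}
\item We show that \PMC{} can be solved with $2^{O(k\cdot 8^\sigma)}\cdot n$
arithmetic operations, for all CNF formulas (Theorem~\ref{thm:upper}). The
algorithm works on any tree decomposition and does not need to know $\sigma$.
\item We prove a \emph{structure theorem} (Theorem~\ref{thm:bus}). A graph of
bounded degree and cohesion $\sigma$ either has treewidth $2^{\Omega(\sigma)}$ or
contains a \emph{bus}: $\Omega(\sigma)$ connected sets of constant congestion,
all of which meet $2^{\Omega(\sigma)}$ disjoint connected sets with terminals.
\item We derive a \emph{lower bound for each individual graph} of bounded degree
(Theorem~\ref{thm:lower}). Consider the formulas that place a sufficiently large
constant number of variables and clauses on each vertex of a given $n$-vertex
graph. If 3-SAT needs circuits of size $2^{m^{\Omega(1)}}$, then the optimal
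running time of \PMC{} on these formulas is
\[
  2^{(k+2^{\sigma}+\log n)^{\Theta(1)}} .
\]
This classifies all graph classes of bounded degree
(Corollary~\ref{cor:classes}).
\end{enumerate}
The lower bound needs bounded degree. For unbounded degree we prove only the
upper bound.

\paragraph{Related work}
Our algorithm combines the tables of Samer and Szeider~\cite{SS} with the subset
construction that Capelli and Mengel~\cite{CM} used for quantifier elimination.
What is new is the bound on the number of tables that arise. The graded
decompositions of Dudek, Phan, and Vardi~\cite{DPV} are close in spirit to the
nested primal graph. Counting answers to conjunctive queries has been classified
by Durand and Mengel~\cite{DM}, Chen and Mengel~\cite{ChM}, and Dell, Roth, and
Wellnitz~\cite{DRW}. The last work also uses linked sets of terminals. In those
classifications the graph is small and the domain is large, whereas the double
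exponential phenomenon concerns large graphs over a Boolean domain. Lower bounds
that hold for every graph follow the program of Marx~\cite{Marx}; for nonuniform
assumptions in this setting, see~\cite{CSH}.

Rooted grid minors~\cite{MSW} and large complete bipartite
minors~\cite{BKMM,GJ} are the closest structural results. To our knowledge, none
of them gives a linear number of sets on one side and exponentially many on the
other, which is what a double exponential lower bound requires. Our proof borrows
the use of well-linked clusters from Chekuri and Chuzhoy~\cite{CC}, and an
argument on intersecting paths from Reed and Wood~\cite{RW}.

\section{Preliminaries}

Logarithms are binary. For a weight function $\mu$ we write
$\mu(U)=\sum_{v\in U}\mu(v)$. We denote Shannon entropy by $\Ent$.

\paragraph{Projected Model Counting}
An instance of \PMC{} is a pair $(F,P)$ of a CNF formula and a subset of its
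variables. Its \emph{projected model count} is the number of assignments of $P$
that extend to a model of $F$. The \emph{incidence graph} $I_F$ joins every
clause to its variables.

\paragraph{Graph Theory}
Let $H$ be a graph. For disjoint vertex sets $U,U'$, let $e(U,U')$ be the number
of edges between them, and let $d(U)=e(U,V(H)\setminus U)$. A \emph{cut} of a
vertex set $A$ is a partition of $A$ into two sides $U,U'$. Its size is
$e(U,U')$. A vertex set is \emph{connected} if it induces a connected subgraph. A
family of sets has \emph{congestion} $q$ if no vertex lies in more than $q$ of
them. We obtain edge-disjoint paths from the max-flow min-cut theorem. In
particular, two equally large multisets of vertices can be matched by
edge-disjoint paths if, for each cut of $H$, their numbers of elements on one
side differ by at most the size of the cut.

\paragraph{Tree Decompositions and Treewidth}
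We use standard terminology~\cite{Cygan}. A \emph{nice} tree decomposition (TD)
has leaf, introduce, removal, and join nodes, and empty bags at the leaves and
the root. We rely on the following known facts.

\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item[(a)] For an $n$-vertex graph of treewidth $k$, a nice TD of width at most
$2k+1$ with $O((k+1)n)$ nodes can be found in time $2^{O(k)}n$~\cite{Kor,Cygan}.
\item[(b)] If the vertices of a graph of treewidth $k$ have nonnegative weights,
then deleting some $k+1$ or fewer vertices leaves only components of at most half
the total weight~\cite{Cygan}.
\item[(c)] There is a constant $a$ such that, for $g\ge2$, treewidth at least
$g^a$ forces a $g\times g$ grid minor~\cite{CC}.
\item[(d)] There is a constant $a$ such that, for $t\ge 2$, average degree at
least $at\sqrt{\log t}$ forces a $K_t$ minor~\cite{Kos,Tho}.
\item[(e)] If every two vertices of a set $S$ in a multigraph are joined by $26r$
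edge-disjoint paths, then there are $r$ edge-disjoint trees that each contain
$S$~\cite{Lau}.
\end{enumerate}
\end{proposition}

\paragraph{Computational Complexity}
The \emph{subexponential hardness hypothesis} (SH) states that there is
$\beta>0$ such that, for all large $m$, every Boolean circuit deciding
satisfiability of 3-CNF formulas with $m$ clauses has at least $2^{m^\beta}$
gates. The algorithms announced against ETH have running times such as
$2^{O(m/\sqrt{\log m})}$~\cite{KPSXZ} and are consistent with SH. We use SH only
in Corollaries~\ref{cor:lower} and~\ref{cor:classes}.

\section{Structures and their Cohesion}

To ask how hard a particular graph is, we must say which formulas belong to it.

\begin{definition}[Structure]
A \emph{structure} is a pair $(G,Q)$ of a graph and an independent set. Vertices
outside $Q$ are \emph{hidden}. A hidden vertex with a neighbor in $Q$ is a
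\emph{terminal}. The structure \emph{carries} an instance $(F,P)$ with
\emph{load} $c$ if every variable and every clause of $F$ is placed at a vertex
of $G$ such that
\begin{enumerate}
\item[(i)] each vertex receives at most $c$ objects,
\item[(ii)] a clause and any of its variables are at equal or adjacent vertices,
and
\item[(iii)] the objects placed in $Q$ are exactly the projection variables.
\end{enumerate}
\end{definition}

Every instance $(F,P)$ is carried with load~1 by its own structure $(I_F,P)$. The
terminals are then the clauses that contain a projection variable.

\begin{definition}[Cohesion]
A probability distribution $\mu$ on the terminals of $(G,Q)$ is
\emph{$s$-cohesive} if, for every set $S$ of at most $s$ hidden vertices, some
component $K$ of $G-Q-S$ has $\mu(K)\ge 1-2^{-s}$. The \emph{cohesion} of $(G,Q)$
is the largest integer $s\ge1$ for which such a distribution exists, and $0$ if
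there is none.
\end{definition}

From now on, $n$, $k$, and $\sigma$ denote the number of vertices, the treewidth,
and the cohesion of the structure at hand.

\begin{observation}\label{obs:bounds}
We have $\sigma\le\max\{k,1\}$. If each component of $G-Q$ has at most $q\ge1$
terminals, then $\sigma\le 1+\log q$.
\end{observation}
\begin{proof}
The first claim follows from Proposition~\ref{prop:known}(b). For the second, let
$\mu$ be $s$-cohesive. Taking $S=\{v\}$ shows $\mu(v)\le2^{-s}$, and taking
$S=\emptyset$ gives a component of weight at least $1/2$.
\end{proof}

The projection variables next to one component of $I_F-P$ form a clique in the
nested primal graph of~\cite{FHMTW}. So if they have boundedly many occurrences
and that graph has treewidth $k'$, then $2^\sigma=O(k'+1)$. Cohesion can be much
smaller than both of these bounds.

\begin{example}\label{ex:easy}
Take a $g\times g$ grid with $g\geq 2$, attach a long path to each grid vertex,
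and give each path vertex its own neighbor in $Q$. The treewidth is $g$, and all
of $Q$ lies next to one hidden component. Let $\mu$ be $s$-cohesive with
$s\ge2$. One vertex cuts off any given path, so the path has weight at most
$2^{-s}$ or at least $3/4$. The latter is impossible, since we could also delete
its weighted median. Hence $g^2 2^{-s}\ge1$ and $\sigma\le 2\log g$.
\end{example}

The typical reason for large cohesion is the following configuration.

\begin{definition}[Bus]
A \emph{bus} in $(G,Q)$ consists of connected sets of hidden vertices, called
\emph{wires} and \emph{stations}. The stations are pairwise disjoint, each
station contains a terminal, and each station intersects each wire. The
\emph{congestion} of the bus is that of its family of wires.
\end{definition}

\begin{observation}\label{obs:bus}
Suppose there is a bus with $r$ wires, $M$ stations, and congestion $q$. If
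$qs<r$ and $s2^s\le M$, then $\sigma\ge s$.
\end{observation}
\begin{proof}
Pick one terminal per station and weight them uniformly. Deleting $s$ vertices
damages at most $s$ stations and leaves some wire intact. This wire connects all
undamaged stations.
\end{proof}

\begin{example}\label{ex:hard}
Take a $g\times4^g$ grid and give each vertex of the top row its own neighbor in
$Q$. Rows and columns form a bus. The treewidth is again $g$, but now
$\sigma\ge g-1$.
\end{example}

\section{Counting Projected Models under Small Cohesion}

We describe the algorithm in Section~\ref{sec:alg}. In Section~\ref{sec:rows} we
show that it produces many rows only if the cohesion is large. The runtime bound
follows in Section~\ref{sec:time}. Throughout, $(G,Q)$ carries $(F,P)$ with load
$c$, and we have a nice TD of $G$.

\subsection{The Table Algorithm}\label{sec:alg}

Consider a node with bag $X$, and let $Y$ be the set of vertices that occur below
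it but not in $X$. All neighbors of $Y$ lie in $X\cup Y$. Let $\gamma$ and $x$
assign the projection variables at $X$ and at $Y$, respectively.

\begin{definition}[Profile]
The \emph{profile} $\tau(\gamma,x)$ is the set of all pairs $(\alpha,D)$ with the
following property. Here $\alpha$ assigns the other variables at $X$, and $D$ is
a set of clauses at $X$. There must be an assignment $y$ of the other variables
at $Y$ such that $\gamma\cup x\cup\alpha\cup y$ satisfies all clauses at $Y$, and
$x\cup y$ satisfies all clauses in $D$.
\end{definition}

The table of the node has a row $\langle\gamma,\tau,N\rangle$ for every $\gamma$
and every profile $\tau$ that is attained, where $N>0$ is the number of $x$ with
$\tau(\gamma,x)=\tau$. Listing~1 computes it from the tables of the children.

\begin{center}
\fbox{\begin{minipage}{.93\linewidth}\small
\textbf{Listing 1:} Table algorithm. After each step, rows that agree in
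$\gamma$ and $\tau$ are merged and their counters are added.
\begin{description}
\item[Leaf.] Output $\langle\emptyset,\{(\emptyset,\emptyset)\},1\rangle$.
\item[Introduce $v$.] If $v\in Q$, copy each row for every extension of $\gamma$
to the variables at $v$. Otherwise, in each profile, extend every $\alpha$ in all
ways to the variables at $v$.
\item[Remove $v$.] In each row, keep the pairs $(\alpha,D)$ for which every
clause at $v$ is in $D$ or is satisfied by $\gamma\cup\alpha$. Replace such a
pair by all $(\alpha,D')$ where each clause of $D'$ is at a remaining bag vertex
and is in $D$ or satisfied by the values of the variables at $v$. Then drop these
variables from $\gamma$ and $\alpha$.
\item[Join.] For rows $\langle\gamma,\tau_1,N_1\rangle$ and
$\langle\gamma,\tau_2,N_2\rangle$ of the two children, output
$\langle\gamma,\{(\alpha,D_1\cup D_2)\mid(\alpha,D_1)\in\tau_1,\
(\alpha,D_2)\in\tau_2\},N_1N_2\rangle$.
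\end{description}
\end{minipage}}
\end{center}

Correctness follows from the definition of profiles by induction. An introduced
vertex has no neighbor in $Y$. At a join node, the two sets $Y$ are disjoint and
nonadjacent, so their assignments combine freely. At the root, the profile of $x$
is nonempty exactly if $x$ extends to a model. Hence the projected model count is
the counter of the nonempty profile, or $0$ if there is no such row.

\subsection{Bounding the Number of Profiles}\label{sec:rows}

Fix a node and an assignment $\gamma$, and let $R=(X\cup Y)\setminus Q$. For
$U\subseteq R$ we define the \emph{boundary}
\[
 \partial U=(U\cap X)\cup\{v\in R\setminus U\mid v\text{ has a neighbor in }U\}.
\]
We first turn a large number of profiles into a weighting of the terminals that
gives little weight to every set of small boundary.

\begin{lemma}\label{lem:entropy}
Suppose that $N$ distinct profiles $\tau(\gamma,x)$ occur. Then there is a
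function $\omega\colon R\to[0,c]$, zero outside the terminals, such that
$\omega(R)\ge\log N$ and
\[
 \omega(U)\le 2^{c|\partial U|+1}\qquad\text{for all }U\subseteq R .
\]
\end{lemma}
\begin{proof}
For a terminal $v\in R$, let $z_v$ be the set of clauses at $v$ that $x$
satisfies. The profile depends on $x$ only through the vector $z=(z_v)_v$. We
define $\tau(z)$ for \emph{every} choice of subsets $z_v$, by treating the clauses
in $z_v$ as satisfied by $x$. Each coordinate has at most $2^c$ values. Order the
coordinates and their values. For each value of $\tau(z)$, choose the
lexicographically least $z$ that attains it. This gives a family $\mathcal Z$ of
at least $N$ vectors.

Let $U\subseteq R$ and $U^\circ=U\setminus X$. The hidden neighbors of $U^\circ$
outside $U^\circ$ lie in $\partial U$. The \emph{signature} of the restriction
$z|_U$ has two parts. The first is the list of $z_v$ for $v\in U\cap X$. The
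second is a set of pairs $(\alpha',D')$, where $\alpha'$ assigns the variables at
$\partial U$ and $D'$ is a set of clauses at $\partial U$. A pair is included if
some assignment $y'$ of the variables at $U^\circ$ satisfies $D'$ by itself, and
satisfies all clauses at $U^\circ$ together with $\alpha'$, $\gamma$, and $z$.
There are at most $2^{c|\partial U|}$ possible pairs, and thus at most
$2^{c|\partial U|}\cdot2^{2^{c|\partial U|}}\le2^{2^{c|\partial U|+1}}$
signatures.

Suppose $z$ and $z'$ agree outside $U$ and have the same signature on $U$. We
claim that $\tau(z)=\tau(z')$. Let $y$ witness $(\alpha,D)\in\tau(z)$. Let
$\alpha'$ be the values that $\alpha\cup y$ takes at $\partial U$, and let $D'$ be
the clauses at $\partial U$ that are satisfied by the part of $y$ at $U^\circ$.
Then $(\alpha',D')$ belongs to the signature. Replacing that part of $y$ by a
corresponding $y'$ for $z'$ gives a witness for $(\alpha,D)\in\tau(z')$. The
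claim follows by symmetry.

Consequently, for $z\in\mathcal Z$, the restriction $z|_U$ is the least one with
its signature. So $\mathcal Z$ has at most one restriction to $U$ per signature.
Let $Z$ be uniformly distributed on $\mathcal Z$, and put
$\omega(v)=\Ent(Z_v\mid Z_u,\ u<v)$ for each terminal $v$. By the chain rule,
$\omega(R)=\log|\mathcal Z|$. Since conditioning does not increase entropy,
$\omega(U)\le\Ent(Z|_U)\le2^{c|\partial U|+1}$.
\end{proof}

\begin{lemma}\label{lem:profiles}
The number $N$ of distinct profiles $\tau(\gamma,x)$ satisfies
$\log N\le\max\{1,|X|\}\cdot 8^{c(\sigma+3)}$.
\end{lemma}
\begin{proof}
Take $\omega$ from Lemma~\ref{lem:entropy}, and put
\[
 s=\sigma+1,\qquad\lambda=2^{c(2s+1)+1},\qquad
 \Lambda=2^{s+2}\lambda\le 8^{c(\sigma+3)} .
\]
Call $U\subseteq R$ \emph{heavy} if
$\omega(U)\ge\Lambda\cdot\max\{1,|\partial U|-2s-1\}$. If the lemma fails, then
$R$ is heavy, because $\partial R\subseteq X$. Let $U$ be an inclusion-minimal
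heavy set. We show that $\omega$, restricted to $U$ and normalized, is
$s$-cohesive. This contradicts $s>\sigma$.

Let $S$ be a set of at most $s$ hidden vertices. Then
$\omega(S\cap U)\le cs\le\lambda$. Divide the components of $G-Q-S$ into two
groups with unions $A$ and $B$. We claim that $U_A=U\cap A$ or $U_B=U\cap B$ has
weight at most $\lambda$. Otherwise both are proper subsets of $U$, and by
Lemma~\ref{lem:entropy} both have boundaries of size at least $2s+2$. We have
$\partial U_A\subseteq(\partial U\cap A)\cup S$, and likewise for $B$. Hence
$|\partial U_A|+|\partial U_B|\le|\partial U|+2s$. Neither set is heavy, so
\[
 \omega(U)<\Lambda\bigl(|\partial U_A|+|\partial U_B|-4s-2\bigr)+\lambda
 \le\Lambda\bigl(|\partial U|-2s-1\bigr),
\]
a contradiction. This proves the claim.

Measure each component by the weight of its intersection with $U$. Together they
weigh at least $\Lambda-\lambda>3\lambda$. If each weighed at most $\lambda$, we
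could form two groups that both weigh more than $\lambda$. So one component
weighs more than $\lambda$, and by the claim all others together weigh at most
$\lambda$. This component misses at most $2\lambda\le2^{-s}\omega(U)$ of the
weight of $U$, as required.
\end{proof}

\subsection{Runtime Analysis}\label{sec:time}

\begin{theorem}\label{thm:upper}
Given an instance $(F,P)$ and a placement of load $c$ on a structure $(G,Q)$, the
projected model count can be computed with
$2^{O((k+1)\cdot8^{c(\sigma+3)})}\cdot n$ arithmetic operations on integers of
$O(cn)$ bits. In particular, $2^{O((k+1)\cdot8^{\sigma})}\cdot n$ operations
suffice for every instance, where $n$, $k$, and $\sigma$ refer to $(I_F,P)$.
\end{theorem}
\begin{proof}
Run Listing~1 on the TD from Proposition~\ref{prop:known}(a). There are at most
$2^{c(2k+2)}$ assignments $\gamma$ per node, and Lemma~\ref{lem:profiles} bounds
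the number of rows for each of them. A step processes single rows or pairs of
rows, each with $2^{O(c(k+1))}$ operations. Equal rows are merged by sorting.
Counters are at most $2^{cn}$.
\end{proof}

On Example~\ref{ex:easy} with constant load, the bound is $2^{g^{O(1)}}n$. The
bound in terms of treewidth is $2^{2^{O(g)}}n$, and the width of the nested
primal graph can grow with the length of the paths.

\section{Towards Lower Bounds: From Cohesion to a Bus}\label{sec:bus}

We now prove a converse of Observation~\ref{obs:bus} for graphs of maximum degree
at most $\Delta$. We must lose no more than a constant factor in the number of
wires, since this number ends up in the second exponent. In
Section~\ref{sec:clusters} we find \emph{clusters}, through which a bundle of
paths can be continued. A cluster does not let us choose which path continues
where. In Section~\ref{sec:routers} we combine clusters into \emph{routers},
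which do. Section~\ref{sec:assemble} joins exponentially many routers.

It is convenient to rescale the weights and to count edges.

\begin{definition}[Robustness]
A graph $H$ with vertex weights $\mu\colon V(H)\to[0,1]$ is \emph{$a$-robust} if
it is connected and every cut of $V(H)$ of size less than $a$ has a side of
weight at most $1$.
\end{definition}

\begin{observation}\label{obs:robust}
If $(G,Q)$ has cohesion $\sigma\ge2$, then some component $H$ of $G-Q$ is
$\sigma$-robust for weights of total at least $2^\sigma-1$ that are zero outside
the terminals.
\end{observation}
\begin{proof}
Multiply a $\sigma$-cohesive distribution by $2^\sigma$. Taking $S=\emptyset$
gives $H$, and taking $S=\{v\}$ bounds single weights by $1$. Given a cut of size
less than $\sigma$, let $S$ contain one end of each of its edges. The component
of weight at least $2^\sigma-1$ avoids one of the two sides.
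\end{proof}

\subsection{Clusters}\label{sec:clusters}

\begin{definition}[Cluster]
A connected set $C\subseteq V(H)$ is a \emph{$\theta$-cluster} if every cut
$(U,U')$ of $C$ of size less than $\theta$ has a side, say $U$, with
$\mu(U)\le1$ and $e(U,V(H)\setminus C)\le e(U,U')$.
\end{definition}

A $\theta$-cluster induces a $\theta$-robust graph. For an edge leaving $C$, we
call its end in $C$ the \emph{inner end}.

\begin{observation}\label{obs:link}
Let $C$ be a $\theta$-cluster. Then $H[C]$ contains
\begin{enumerate}
\item[(a)] $\theta$ edge-disjoint paths between any two disjoint subsets of
weight greater than $1$;
\item[(b)] edge-disjoint paths from the inner ends of any $j\le\theta$ edges
leaving $C$, one path per edge, to any subset of weight greater than $1$; and
\item[(c)] edge-disjoint paths that match the inner ends of any $j\le\theta$
edges leaving $C$ to the inner ends of any $j$ edges leaving $C$.
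\end{enumerate}
\end{observation}
\begin{proof}
Only cuts of size less than $\theta$ can violate the cut conditions. Let $U$ be
the side of such a cut given by the definition. It contains no set of weight
greater than $1$, which gives~(a). The number of edges that leave $C$ from $U$ is
at most the size of the cut, which gives~(b) and~(c).
\end{proof}

\begin{lemma}\label{lem:cluster}
Let $H$ be $4\theta$-robust for an integer $\theta\ge1$. Let $A\subseteq V(H)$
and $b\ge1$ satisfy $d(A)\le b$, $\mu(A)\ge2b$, and $\mu(V(H)\setminus A)>1$.
Then $A$ contains a $\theta$-cluster $C$ with $\mu(C)\ge\mu(A)/b$ and
$d(C)\le b+2\theta$.
\end{lemma}
\begin{proof}
Let $\rho=\mu(A)/b\ge2$. Call $C\subseteq A$ \emph{dense} if
$\mu(C)\ge\rho\cdot\max\{1,d(C)-2\theta\}$. The set $A$ is dense. Let $C$ be an
inclusion-minimal dense set. It satisfies the two stated inequalities, and
$d(C)\ge4\theta$ by robustness.

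Consider a cut $(U,U')$ of $C$ with nonempty sides and size $f<\theta$. Then
\[
 (d(U)-2\theta)+(d(U')-2\theta)=d(C)+2f-4\theta\le d(C)-2\theta .
\]
If $d(U)$ and $d(U')$ were both at least $4\theta$, then one side would be dense.
So we may assume $d(U)<4\theta$, and robustness gives $\mu(U)\le1$. Suppose that
$e(U,V(H)\setminus C)>f$. Then $d(U')\le d(C)-1$ and
$\mu(U')\ge\mu(C)-1\ge\rho\,(d(C)-2\theta-1)$. Since $d(C)-2\theta-1\ge1$, the
set $U'$ is dense, a contradiction. Hence $e(U,V(H)\setminus C)\le f$. In
particular $f>0$, because $H$ is connected. So $C$ is connected and is a cluster.
\end{proof}

\subsection{Routers}\label{sec:routers}

\begin{definition}[Router]
An \emph{$h$-router} in $H$ consists of connected, pairwise intersecting sets
$B_1,\dots,B_h$ and \emph{ports} $p_i\in B_i$ with the following property. Every
set $U\subseteq V(H)$ with $\mu(U)\le1$ and $d(U)<h$ contains $p_i$ for at most
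$d(U)$ indices $i$. The \emph{congestion} of the router is that of the sets
$B_i$.
\end{definition}

Call a vertex set $A$ \emph{$b$-splittable} if it has a cut of size at most $b$
whose sides both have weight at least $\mu(A)/4$. We first treat the case that
some heavy set cannot be split. The second half of the proof follows Reed and
Wood~\cite{RW}.

\begin{lemma}\label{lem:clique}
There is an integer constant $c_0\ge256$ such that the following holds for
$b=c_0\Delta h^7$. If all vertex weights are at most $1$ and some set $A$ with
$\mu(A)\ge2b$ is not $b$-splittable, then $H$ has an $h$-router of congestion
$2\Delta$.
\end{lemma}
\begin{proof}
For $U\subseteq A$, write $d_A(U)=e(U,A\setminus U)$, and call $U$ \emph{light} if
$\mu(U)\le\mu(A)/2$. Let $Z\subseteq A$ be inclusion-maximal such that
\begin{equation}\label{eq:attached}
 |Z\cap U|\le d_A(U)\qquad\text{for all light }U .
\end{equation}
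We claim that $|Z|>b$. Suppose not, and call a light set \emph{tight} if equality
holds in~\eqref{eq:attached}. A tight set has $d_A(U)\le b$, and hence weight less
than $\mu(A)/4$. The union of two tight sets is therefore light, and it is tight
by submodularity of $d_A$. By maximality of $Z$, every vertex of $A\setminus Z$
lies in a tight set. So $\mu(A\setminus Z)<\mu(A)/4$. This gives
$|Z|\ge\mu(Z)>b$, and the claim follows.

By~\eqref{eq:attached}, any $h$ distinct vertices of $Z$ satisfy the condition on
ports. Moreover, any two disjoint subsets of $Z$ of equal size are matched by
edge-disjoint paths in $H[A]$, since one side of every cut is light. In
particular, $Z$ lies in one component of $H[A]$.

Let $\ell=c_0h^6$. From a rooted spanning tree of this component, repeatedly
remove a lowest subtree with at least $\ell$ vertices of $Z$. Each such subtree
has at most $\Delta\ell$ of them. We obtain disjoint connected sets
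$K_1,\dots,K_h$ with at least $\ell$ vertices of $Z$ each. For $i<j$, fix a family
$\mathcal P_{ij}$ of $\ell$ edge-disjoint paths from $Z\cap K_i$ to $Z\cap K_j$
with distinct ends. A vertex lies on at most $\Delta$ paths of one family.

Suppose that, for two different families, at least $c_0h^2\ell$ pairs of paths
intersect, with one path from each family. For large enough $c_0$, the bipartite
graph of these pairs has a $K_{2h}$ minor by Proposition~\ref{prop:known}(d).
Taking unions of paths gives $2h$ connected, pairwise intersecting sets of
congestion $2\Delta$. In each set, choose an end of one of its paths as the port.
A vertex of $Z$ is chosen at most twice, so $h$ of the sets have distinct ports.

Otherwise, choose $P_{ij}\in\mathcal P_{ij}$ independently and uniformly. The
expected number of intersecting pairs is less than $h^4\cdot c_0h^2/\ell=1$. So
the paths can be chosen pairwise disjoint. The sets
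$B_i=K_i\cup\bigcup_{j>i}P_{ij}$, with ports in $Z\cap K_i$, form a router of
congestion $2$.
\end{proof}

\begin{lemma}\label{lem:router}
There is a constant $c_1$ such that every $512h$-robust graph $H$ of maximum
degree at most $\Delta$ and total weight at least $(2\Delta h)^{c_1\log(2h)}$ has
an $h$-router of congestion $11\Delta$.
\end{lemma}
\begin{proof}
Put $\theta=128h$, $b=c_0\Delta h^7\ge2\theta$, $J=\lceil\log h\rceil$, and
$L=512\,b\,(J+1)$. Choose $c_1$ so that the total weight is at least $L^{J+2}$.
By Lemma~\ref{lem:clique}, we may assume that every set of weight at least $2b$
is $b$-splittable.

Say that a set $A$ has \emph{level} $j$, for $0\le j\le J+1$, if
$\mu(A)\ge L^{j+1}$ and $d(A)\le4b(J+1-j)$. The set $V(H)$ has level $J+1$. We
claim that
\begin{equation}\label{eq:eight}
 \text{every set of level $j\ge1$ contains eight disjoint $\theta$-clusters of
 level $j-1$.}
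\end{equation}
Three rounds of splitting give eight disjoint sets of weight at least
$L^{j+1}/64=8b(J+1)L^j$. Each is left by at most
$b'=4b(J+1-j)+3b\le4b(J+1)$ edges. Lemma~\ref{lem:cluster} finds in each of them
a cluster of weight at least $L^j$ that is left by at most
$b'+2\theta\le4b(J+2-j)$ edges. This proves~\eqref{eq:eight}.

\medskip\noindent\emph{Claim.} Let $C$ be a $\theta$-cluster of level $j\le J$.
Let $\Pi_1$ and $\Pi_2$ be sets of $8h$ edges leaving $C$, not necessarily
disjoint. Then there are connected subgraphs $W_1,\dots,W_h$ of $H[C]$ such that
\begin{enumerate}
\item[(i)] every edge lies in at most nine of them;
\item[(ii)] for $r\in\{1,2\}$, there are distinct edges
$\pi_r(1),\dots,\pi_r(h)\in\Pi_r$ such that $W_i$ contains the inner end of
$\pi_r(i)$; and
\item[(iii)] $C$ has $2^j$ disjoint connected subsets that each intersect every
$W_i$.
\end{enumerate}

We use induction on $j$. For $j=0$, choose $h$ edges from each $\Pi_r$ and apply
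Observation~\ref{obs:link}(c). The set $C$ itself witnesses~(iii).

For $j\ge1$, let $C_1,\dots,C_8\subseteq C$ be the clusters
from~\eqref{eq:eight}, and let $A$ be their union. For $r\in\{1,2\}$, extend the
edges of $\Pi_r$ to edge-disjoint paths into $A$ by
Observation~\ref{obs:link}(b). Stop each path at its first vertex in $A$. At
least $h$ of them end in the same cluster $C_{i_r}$. Select $h$ such paths.

A \emph{link} is a family of $8h$ edge-disjoint paths in $H[C]$ that join the
same two clusters $C_i$ and have no inner vertex in $A$. Divide the eight
clusters into two nonempty groups. Observation~\ref{obs:link}(a) gives $128h$
edge-disjoint paths between the groups. We shorten them so that no inner vertex
is in $A$. At most $16$ pairs of clusters lie across the division, so one of them
is joined by a link. Hence there are seven links that form a spanning tree on the
eight clusters.

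At least five nodes of this tree have degree at most two. At least three of those
differ from $C_{i_1}$ and $C_{i_2}$, and two of these three are nonadjacent. Call
these two clusters \emph{recursive} and the other six \emph{final}.

Apply the induction hypothesis to each recursive cluster, with the last edges of
its one or two links in the role of $\Pi_1$ and $\Pi_2$. If there is only one
link, use it twice and ignore the second selection. By~(ii), this selects $h$
paths from each such link, and for two links it connects the selected paths in
pairs. No link receives two selections, since the recursive clusters are
nonadjacent. From every other link, select any $h$ paths.

Now at most nine selected families end in each final cluster. The paths of one
family enter it through distinct edges. Use Observation~\ref{obs:link}(c) to
match one of these families to each of the others. Since the links form a tree,
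all these pieces combine into $h$ connected subgraphs, each with one path from
every selected family. Dropping the edges of $\Pi_1\cup\Pi_2$ gives
$W_1,\dots,W_h$, and~(ii) holds. The two recursive clusters provide the
$2\cdot2^{j-1}$ sets for~(iii). For~(i), an edge inside a final cluster is used at
most eight times, and an edge inside a recursive cluster at most nine times by
induction. Every other edge is used at most once by each of the nine selected
families. This proves the claim.

\medskip
Finally, take one of the clusters $C$ of level $J$ that~\eqref{eq:eight} finds in
$V(H)$. By robustness, $d(C)\ge8h$, so we can apply the claim with some
$\Pi_1=\Pi_2$. Let $D_1,\dots,D_h$ be sets from~(iii). Put $B_i=V(W_i)\cup D_i$,
and let $p_i$ be the inner end of $\pi_1(i)$. The sets $B_i$ are connected and
pairwise intersect. A vertex lies in at most $9\Delta$ subgraphs $W_i$ that have
an edge, in at most $\Delta$ that have none, and in at most one $D_i$. So the
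congestion is at most $11\Delta$.

Let $\mu(U)\le1$ and $d(U)<h$. The cut $(U\cap C,\,C\setminus U)$ has size at most
$d(U)<\theta$, and $\mu(C\setminus U)>1$. Since $C$ is a cluster, at most $d(U)$
edges leave $C$ from $U\cap C$. Thus $U$ contains $p_i$ for at most $d(U)$
indices.
\end{proof}

\subsection{Assembling the Bus}\label{sec:assemble}

\begin{theorem}\label{thm:bus}
For every $\Delta$ there is $\sigma_0$ such that the following holds. Let $(G,Q)$
have maximum degree at most $\Delta$, cohesion $\sigma\ge\sigma_0$, and treewidth
$k\le2^{\sigma/8}-1$. Then $(G,Q)$ has a bus of congestion $12\Delta$ with
$\lfloor\sigma/2^{16}\rfloor$ wires and $2^{\lfloor\sigma/8\rfloor}$ stations.
\end{theorem}
\begin{proof}
Take $H$ and $\mu$ from Observation~\ref{obs:robust}, and put
$h=\lfloor\sigma/2048\rfloor$. All estimates below hold for large enough
$\sigma_0$.

\emph{Stations.} Every set $A$ of weight at least $4(k+1)$ is
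$\Delta(k+1)$-splittable. Indeed, delete the vertices given by
Proposition~\ref{prop:known}(b) from $H[A]$, and collect components until their
weight first reaches $\mu(A)/4$. It is then at most $3\mu(A)/4$. So
$\lfloor\sigma/8\rfloor$ rounds of splitting give $M=2^{\lfloor\sigma/8\rfloor}$
disjoint sets. Each has weight at least $2^{3\sigma/4-1}$ and is left by at most
$\sigma\Delta2^{\sigma/8}$ edges. By Lemma~\ref{lem:cluster}, they contain
$512h$-clusters $C_1,\dots,C_M$ of weight at least $2^{\sigma/2}$. These clusters
are connected and contain terminals. They are our stations.

\emph{Routers.} Each graph $H[C_i]$ is $512h$-robust, and
$2^{\sigma/2}\ge(2\Delta h)^{c_1\log(2h)}$. By Lemma~\ref{lem:router}, it has an
$h$-router with sets $B_{i,1},\dots,B_{i,h}$. Extend $H$ to a multigraph $H^+$ by
adding, for each $i$, a vertex $u_i$ with one edge to each of these $h$ ports.

We claim that no cut of $H^+$ of size less than $h$ separates two new vertices.
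Such a cut induces a cut of $V(H)$ of size less than $h$, which has a side $U$
with $\mu(U)\le1$. Let $u_i$ be a new vertex on that side. At most $d(U)$ edges of
$H[C_i]$ leave $U\cap C_i$. Hence at most $d(U)$ of the $h$ edges at $u_i$ end in
$U$. The cut then has size at least $d(U)+(h-d(U))=h$, a contradiction.

\emph{Wires.} By Proposition~\ref{prop:known}(e), $H^+$ has
$\lfloor h/26\rfloor\ge\lfloor\sigma/2^{16}\rfloor$ edge-disjoint trees that each
contain all $u_i$. In each tree, replace $u_i$ by the union of those sets
$B_{i,a}$ whose port edges the tree uses. The sets of one router pairwise
intersect and contain their ports. So each tree turns into a connected subset of
$V(H)$ that meets every $C_i$. A vertex lies in at most $\Delta$ of these wires
through an edge of $H$, and in at most $11\Delta$ through a router.
\end{proof}

\section{Lower Bounds for Every Structure of Bounded Degree}

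A bus lets the hidden variables broadcast an address to exponentially many
projection variables. We use the address to name a falsified clause.

\begin{theorem}\label{thm:lower}
There is $\delta>0$ such that, for every $\Delta$, there are constants $c$ and
$w_0$ with the following property. Let $(G,Q)$ have maximum degree at most
$\Delta$, and let $w=k+2^\sigma\ge w_0$. For every 3-CNF formula $\psi$ with at
most $w^\delta$ clauses, there is an instance that $(G,Q)$ carries with load $c$
and whose projected model count determines whether $\psi$ is satisfiable. Given
advice of size $n^{O(1)}$ that depends only on $(G,Q)$, the instance, its
placement, and the answer are computable in time $n^{O(1)}$.
\end{theorem}
\begin{proof}
We first describe a gadget. Suppose $G$ has connected sets $W_1,\dots,W_r$ of
congestion $12\Delta$, and disjoint connected sets $D_1,\dots,D_M$ that each meet
every $W_i$. For each $W_i$, place a variable at each of its vertices, and force
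these to be equal along a spanning tree. Call their common value $a_i$.

Let $\kappa$ be a conjunction of literals over $a_1,\dots,a_r$. We can
\emph{evaluate $\kappa$ in $D_j$} at any chosen root vertex, as follows. Fix a
spanning tree of $D_j$ with this root. At each $v\in D_j$, place a variable $y_v$
and a copy of $y_u$ for each child $u$, forced to equal $y_u$. Require $y_v$ to be
the conjunction of these copies and of the literals of $\kappa$ whose sets $W_i$
contain $v$. Since every $W_i$ meets $D_j$, the root variable equals $\kappa$.

We evaluate at most three conjunctions in each $D_j$. So there are $O(\Delta)$
variables per vertex, and every clause involves only one vertex or two adjacent
vertices. Variables placed in $Q$ are the projection variables. Since $Q$ is
independent, each clause can be placed at a hidden vertex that is equal or
adjacent to the vertices of its variables. The load is bounded in terms of
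$\Delta$.

Let $\psi$ have $m\le w^\delta$ clauses. We distinguish two cases.

\underline{Case (i)}: $k>2^{\sigma/8}-1$. Then $k=w^{\Omega(1)}$. For small
$\delta$ and large $w_0$, Proposition~\ref{prop:known}(c) gives a grid minor with
at least $3w^\delta$ rows and columns. Its rows serve as the sets $W_i$, one for
each variable of $\psi$. Its columns serve as the sets $D_j$, one for each
clause. In $D_j$, evaluate the negation of the $j$-th clause and force the result
to be false. The projected model count is positive exactly if $\psi$ is
satisfiable.

\underline{Case (ii)}: $k\le2^{\sigma/8}-1$. Then $w\le2^{\sigma+1}$, and for
large $w_0$ Theorem~\ref{thm:bus} provides a bus. Give each occurrence of a
variable of $\psi$ its own variable, and join the copies by a cycle of
implications. Pad with unit clauses on new variables. We obtain an
equisatisfiable formula $\psi'$ with exactly $2^r$ clauses, where
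$r=\lceil\log(4m)\rceil$. It has $m'\le3\cdot2^r$ variables $x_1,\dots,x_{m'}$,
each in at most three clauses. For small $\delta$, the bus has at least $r$ wires
and $m'$ stations. We use them as the sets $W_i$ and $D_j$, and we index the
clauses of $\psi'$ by the values of $a=(a_1,\dots,a_r)$.

Root $D_j$ at a terminal, and place $x_j$ at a neighbor of this terminal in $Q$.
A vertex of $Q$ receives at most $\Delta$ variables, and these are the only
projection variables. For each clause of $\psi'$ that contains a literal of
$x_j$, evaluate in $D_j$ the conjunction stating that $a$ is the index of this
clause. Add a binary clause saying that the literal is false if the conjunction
is true.

The value of $a$ determines all hidden variables. They satisfy the constructed
formula exactly if every literal of the clause with index $a$ is false. Hence the
projected model count is the number of assignments that falsify $\psi'$. It is
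less than $2^{m'}$ exactly if $\psi$ is satisfiable.

In both cases, the advice is the grid minor or the bus.
\end{proof}

\begin{corollary}\label{cor:lower}
Assume SH. There is $\varepsilon>0$ such that, for every $\Delta$, there is a
load $c$ with the following property. Let $\mathcal C$ be a class of structures
of maximum degree at most $\Delta$. Suppose an algorithm solves \PMC{} in time
$T(G,Q)\ge n$ on all instances carried with load $c$ by $(G,Q)\in\mathcal C$,
given the placement. Then $T(G,Q)\ge2^{(k+2^\sigma)^\varepsilon}$ whenever
$k+2^\sigma$ is large enough.
\end{corollary}
\begin{proof}
Compose the algorithm with Theorem~\ref{thm:lower}, and hardwire the structure
and the advice. This gives a circuit of size $T(G,Q)^{O(1)}$ for 3-CNF formulas
with $\lfloor w^\delta\rfloor$ clauses. By SH,
$\log T(G,Q)=\Omega(w^{\delta\beta})$. Take $\varepsilon=\delta\beta/2$.
\end{proof}

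For constant load, Theorem~\ref{thm:upper} gives time
$2^{(k+2^\sigma)^{O(1)}}n^{O(1)}$. Comparing this with Corollary~\ref{cor:lower}
yields the classification.

\begin{corollary}\label{cor:classes}
Assume SH, and let $\mathcal C$ be any class of structures of bounded degree.
Then \PMC{} on the instances carried by $\mathcal C$ is solvable, for every
constant load,
\begin{enumerate}
\item[(a)] in quasi-polynomial time if and only if $k=(\log n)^{O(1)}$ and
$\sigma=O(\log\log n)$ on $\mathcal C$;
\item[(b)] in time $2^{(k+\log n)^{O(1)}}$ if and only if
$\sigma=O(\log(k+\log n))$ on $\mathcal C$; and
\item[(c)] in time $2^{2^{o(k)}}$ if and only if $\sigma=o(k)$ on $\mathcal C$,
provided that $n\le2^{2^{o(k)}}$ on $\mathcal C$.
\end{enumerate}
\end{corollary}

Applied to Example~\ref{ex:hard}, part~(c) shows that the double exponential
dependence on treewidth established in~\cite{FHMTW} remains necessary when ETH is
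replaced by SH.

\section{Discussion and Conclusion}

We have shown that projected model counting is single exponential in the
treewidth and double exponential only in the cohesion. On every structure of
bounded degree, and for a large enough constant load, both dependencies are
necessary under SH, up to a polynomial in the exponent. Dynamic programming that
merges equal profiles attains this bound without knowing the cohesion. When it
produces very many rows on such a structure, the graph has large treewidth or
contains a bus, and then it also carries instances that are hard for every
algorithm.

Our lower bound has three limits. First, it is stated for a sufficiently large
constant load, and we do not classify formulas whose incidence graph is exactly a
given graph. Second, the constants in the upper and lower bounds are far apart.
Third, Section~\ref{sec:bus} counts edges and so needs bounded degree. With
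unbounded degree, one vertex can border many clusters at once. A projection
variable with many occurrences can also create many terminals while contributing
only one bit, so the definition of cohesion would have to discount such
terminals. We leave this case open. It would also be interesting to know whether
a similar parameter governs the towers of exponentials that arise for quantified
formulas with more alternations.

\end{document}
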